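\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rhp}[theorem]{RH Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Ur}{\mathrm U(r)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{The Matrix Szeg\H{o} Function for Multiple Cuts by Sweeping Out}
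\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lahiry's theorem that a matrix weight on several intervals, subject to Szeg\H{o}'s condition, has a Szeg\H{o} function with unitary jumps on the gaps. The proof applies Poincar\'e's sweeping-out process to the harmonic extension of the weight. It quotes neither the uniformization theorem nor the Wiener--Masani theorem.

We then reprove the unique solvability of the accompanying model Riemann--Hilbert problem. The Fredholm alternative takes the place of vector bundles and of index formulas.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Matrix Szeg\H{o} factorisation on several intervals}

Given real numbers $a_0<b_0<\dots<a_g<b_g$, write
\[
 E=\bigcup_{\ell=0}^g[a_\ell,b_\ell],\qquad
 \Omega=\Chat\setminus E,\qquad
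 \Omega_0=\Chat\setminus[a_0,b_g].
\]
The components of $E$ are the \emph{cuts}, $\mathcal E$ is the set of their endpoints, and $\Sigma_j=(b_{j-1},a_j)$, $1\le j\le g$, are the \emph{gaps}. Subscripts $\pm$ indicate limits from the upper and lower half-planes $\C_\pm$. For Hermitian matrices, $A\le B$ means that $B-A$ is positive semidefinite, and $A>0$ that $A$ is positive definite.

Let $\omega_z$ be the harmonic measure of $\Omega$ at $z$, and put
\[
 P[\varphi](z)=\int_E\varphi\,d\omega_z,\qquad \varphi\in L^1(\omega_\infty).
\]
This function is harmonic in $\Omega$. For continuous $\varphi$ it extends continuously to $\Chat$ and equals $\varphi$ on $E$. The measures $\omega_z$ are comparable to one another and have the same null sets as Lebesgue measure on $E$.

\begin{ass}\label{ass}
The weight $M:E\to\C^{r\times r}$ is positive definite almost everywhere, and its entries and $\log\det M$ belong to $L^1(\omega_\infty)$.
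\end{ass}

Our purpose is a simpler proof of the following result of Lahiry \cite[Theorem 1.4]{L}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is a holomorphic, pointwise invertible function $D:\Omega_0\to\C^{r\times r}$ with $D(\infty)>0$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At almost every $x\in E$ the nontangential limits $D_\pm(x)$ exist, and
\[
 D_+(x)D_+(x)^*=D_-(x)D_-(x)^*=M(x).
\]
\item On each gap $\Sigma_j$ the function $D$ has continuous boundary values, and $D_+=D_-U_j$ there with a constant $U_j\in\Ur$.
\end{enumerate}
\end{theorem}

The next proposition is not needed for the theorem. It says that the function we construct is the outer factor, and it provides the bounds used in applications.

\begin{proposition}\label{prop:outer}
Exactly one function $D$ as in Theorem \ref{thm:main} satisfies
\begin{equation}\label{eq:outer}
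 DD^*\le P[M],\qquad \log|\det D|^2=P[\log\det M]\qquad\text{in }\Omega_0.
\end{equation}
If $M$ and $M^{-1}$ are bounded, then so are $D$ and $D^{-1}$.
\end{proposition}

For one cut, Theorem \ref{thm:main} goes back to Wiener and Masani \cite{WM}. The proof in \cite{L} deduces the general case from their theorem. It lifts $M$ to the circle through the boundary values of the universal covering map of $\Omega$, identifies the image of Lebesgue measure with $\omega_\infty$, and applies the existence and uniqueness of outer factors together with the action of the deck group.

We stay in $\Omega$ and construct the single-valued function $H=DD^*$ first. Starting from $P[M]$, we modify the function in one disc after another so that it takes the form $FF^*$ there, with $F$ holomorphic. No step increases the matrix, and no step takes its determinant below $\exp P[\log\det M]$. These two inequalities give convergence, and they also force the boundary values in (i). Part (ii) follows because $H$ determines its factors up to unitary constants. The only factorisation required is that of a continuous positive definite function on a circle, which takes one paragraph to prove. Beyond this we use the maximum principle, the theorems of Montel and Fatou, the monodromy theorem, and the definition and Poisson representation of the Hardy spaces $\cH^1,\cH^2$ \cite{Garnett}.

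The ingredients have a history. Sweeping out is due to Poincar\'e \cite{Poincare}, and Lemma \ref{lem:sweep} copies the harmonic lifting step of Perron's method \cite[\S2.8]{GT}. Functions that are locally $FF^*$ are flat Hermitian metrics. Their Dirichlet problem was treated by Perron processes by Coifman and Semmes \cite{CS}, whose method is the closest to ours; see also Slodkowski \cite{Slod}. Donaldson \cite{Don} and Wu \cite{Wu} solved it by methods from partial differential equations. Lemmas \ref{lem:comp} and \ref{lem:disc} are known, see \cite[Lemma 3.2 and Theorem 3.1]{Lempert}, and we prove the latter by the projection argument of prediction theory \cite{WM,HL}. What is added here is the choice of $P[M]$ as the starting point and the use of the two inequalities above. They allow unbounded and degenerate weights on a slit boundary, with no barriers and no approximation of $M$.

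\subsection{The model problem for matrix orthogonal polynomials}

In \cite[\S6]{L} the function $D$ reduces the global parametrix for matrix orthogonal polynomials on $E$ to the following problem, extending the one-cut analysis of \cite{DKR}. Put $J=\left(\begin{smallmatrix}0&I_r\\-I_r&0\end{smallmatrix}\right)$.

\begin{rhp}\label{rhp}
Given $K_1,\dots,K_g\in\Ur$, find a holomorphic $N:\C\setminus[a_0,b_g]\to\C^{2r\times2r}$, with continuous boundary values away from $\mathcal E$, such that
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $N_+=N_-J$ on $E\setminus\mathcal E$;
\item $N_+=N_-\diag(K_j,K_j^{-1})$ on $\Sigma_j$, for $1\le j\le g$;
\item $N(z)=I+O(z^{-1})$ as $z\to\infty$;
\item $N(z)=O(|z-e|^{-1/4})$ as $z\to e\in\mathcal E$.
\end{enumerate}
\end{rhp}

\begin{theorem}[{\cite[\S\S3--5]{L}}]\label{thm:model}
RH Problem \ref{rhp} has a unique solution.
\end{theorem}

For $r=1$ the problem was solved with theta functions in \cite{DKMVZ} and with meromorphic differentials in \cite{KM}. For general $r$, Lahiry gives two proofs. One uses the Riemann--Roch theorem for vector bundles on a hyperelliptic curve. The other combines a vanishing lemma, in the manner of Zhou \cite{Zhou}, with the index formula for block Toeplitz operators with discontinuous symbols.

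We also use a singular integral equation, but we first move the jump off the cuts. The remaining jump matrix is unitary with square $-I$, and its distinct values are taken on separated intervals. This makes both the vanishing lemma and the index formula unnecessary. The proof is in Section \ref{sec:model}, which is independent of Section \ref{sec:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Flat functions}

Call a positive definite matrix function $H$ \emph{flat} if locally $H=FF^*$ with a holomorphic square matrix $F$, which we call a \emph{factor} of $H$. Then $\log\det H=\log|\det F|^2$ is harmonic. Two factors $F_1,F_2$ on a connected set differ by a constant unitary matrix on the right. Indeed, $V=F_1^{-1}F_2$ is unitary, so $V^*=V^{-1}$ is both holomorphic and antiholomorphic.

\begin{lemma}\label{lem:comp}
Let $H_1,H_2$ be flat in an open set $O\subsetneq\Chat$, and continuous and positive definite on $\overline O$. If $H_1\le H_2$ on $\partial O$, then $H_1\le H_2$ in $O$.
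\end{lemma}

\begin{proof}
The inequality $H_1\le H_2$ says that the largest eigenvalue of $H_2^{-1}H_1$ is at most $1$. In terms of local factors this eigenvalue is $\|F_2^{-1}F_1\|^2$, which is subharmonic. Apply the maximum principle.
\end{proof}

A \emph{disc} is the image of the unit disc $\D$ under a M\"obius map, so it may contain $\infty$.

\begin{lemma}\label{lem:disc}
Let $B$ be a disc. Every continuous positive definite $W$ on $\partial B$ has a continuous extension to $\overline B$ that is of the form $FF^*$ in $B$, with $F$ holomorphic and invertible. This extension is at most the Poisson integral of $W$.
\end{lemma}

\begin{proof}
We may take $B=\D$. Let $\Pi$ be the orthogonal projection of $L^2(\T)$ onto $\cH^2$, acting entrywise on matrices. Since $W$ is bounded above and below, $X\mapsto\Pi(XW)$ is a strictly positive, hence invertible, operator on $(\cH^2)^{r\times r}$. Choose $X$ with $\Pi(XW)=I$. Then $Y=WX^*$ has entries in $\cH^2$. The product $XY$ has entries in $\cH^1$ and Hermitian boundary values $XWX^*$, so it is a constant $C\ge0$. If $Cv=0$, then $v^*X=0$ on $\T$ and $v^*=\Pi(v^*XW)=0$. Thus $C>0$. Now $F=YC^{-1/2}$ and its inverse $C^{-1/2}X$ have entries in $\cH^2$, and $XWX^*=C$ becomes $W=FF^*$ on $\T$.

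Let $P_\D$ denote the Poisson integral. For a constant vector $v$, apply the Cauchy--Schwarz inequality to the Poisson representations of $F^*v$ and $F^{-1}v$. This gives
\[
 P_\D[W^{-1}]^{-1}\le FF^*\le P_\D[W]\qquad\text{in }\D .
\]
Both bounds tend to $W$ at the boundary, and therefore so does $FF^*$.
\end{proof}

\subsection{Sweeping out}

Let $H$ be continuous and positive definite on $\Omega$, and let $B$ be a disc with $\overline B\subset\Omega$. Define $T_BH$ to be $H$ outside $B$, and the flat extension of $H|_{\partial B}$ inside $B$. It is again continuous and positive definite. By Lemma \ref{lem:comp}, $T_B$ is well defined and preserves order. Call $H$ \emph{superflat} if $T_BH\le H$ for all such $B$.

\begin{lemma}\label{lem:sweep}
If $H$ is superflat, then so is $T_BH$.
\end{lemma}

\begin{proof}
Let $B'$ be another disc. We must show that $T_{B'}T_BH\le T_BH$. Outside $B'$ the two sides are equal. Outside $B$ we have
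\[
 T_{B'}T_BH\le T_{B'}H\le H=T_BH .
\]
So the inequality holds outside $B\cap B'$. Both sides are flat in $B\cap B'$, and Lemma \ref{lem:comp} gives it there as well.
\end{proof}

\subsection{Construction of \texorpdfstring{$D$}{D}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a sequence of discs $B_1,B_2,\dots$ with closures in $\Omega$ that covers $\Omega$ and in which every disc occurs infinitely often. Put
\[
 u=P[\log\det M],\qquad H_0=P[M],\qquad H_n=T_{B_n}H_{n-1}.
\]
The function $H_0$ is harmonic and positive definite, so it is superflat by the last statement of Lemma \ref{lem:disc}. Lemma \ref{lem:sweep} then gives $H_0\ge H_1\ge\cdots$. Since $\log\det$ is concave, Jensen's inequality gives $\log\det H_0\ge u$. This bound passes from $H_{n-1}$ to $H_n$ by the minimum principle, because $\log\det H_n-u$ is harmonic in $B_n$ and nothing changes elsewhere. Hence $H_n$ decreases pointwise to a positive definite limit $H$ with
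\begin{equation}\label{eq:squeeze}
 H\le P[M],\qquad \log\det H\ge P[\log\det M].
\end{equation}
On any disc of the sequence, $H_n=F_nF_n^*\le H_0$ for infinitely many $n$. By Montel's theorem a subsequence of these $F_n$ converges, and its limit is a factor of $H$. So $H$ is flat in $\Omega$.

\emph{The gaps.} Local factors of $H$ agree up to unitary constants, so they continue analytically along every path in $\Omega$. By the monodromy theorem, $H$ has a factor on each simply connected subdomain. Let $D$ be the factor on $\Omega_0$ with $D(\infty)=H(\infty)^{1/2}$, and let $F$ be a factor on the open disc with diameter $\Sigma_j$. On the upper and lower halves of this disc, $D=FV_\pm$ with constant unitary $V_\pm$. This proves (ii), with $U_j=V_-^{-1}V_+$.

\emph{The cuts.} For nonreal $z$ let $\nu_z$ be the Poisson measure of the half-plane containing $z$. Then
\[
 P[\varphi](z)=\int_E\varphi\,d\nu_z+\int_{\R\setminus E}P[\varphi]\,d\nu_z .
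\]
For continuous $\varphi$ this is Poisson's formula. Both sides integrate $\varphi$ against a positive measure, so it holds for all $\varphi\in L^1(\omega_\infty)$. By Fatou's theorem, $P[\varphi]$ therefore tends nontangentially to $\varphi$ almost everywhere on $E$, from either side.

The squared modulus of each entry of $D$ has the harmonic majorant $\tr P[M]$. After a M\"obius map of $\C_\pm$ onto $\D$ the entries thus lie in $\cH^2$, and $D_\pm$ exist almost everywhere. Passing to the boundary in \eqref{eq:squeeze}, we get
\[
 D_\pm D_\pm^*\le M,\qquad \det(D_\pm D_\pm^*)\ge\det M\qquad\text{a.e. on }E .
\]
The eigenvalues of $M^{-1/2}D_\pm D_\pm^*M^{-1/2}$ then lie in $[0,1]$ and have product at least $1$. They all equal $1$, which proves (i).
\end{proof}

\subsection{Uniqueness and bounds}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
We keep the notation above. In view of \eqref{eq:squeeze}, the relations \eqref{eq:outer} follow once we show that the harmonic function $h=\log\det H$ is at most $u$. For $\varepsilon>0$ the function $\Phi(A)=\log\det(A+\varepsilon I)$ is Lipschitz on positive semidefinite matrices, with some constant $L$. Let $Q\ge0$ be a continuous matrix function on $E$ and put $\delta=P[\|M-Q\|]$. Then
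\[
 h-L\delta\le\Phi(P[M])-L\delta\le\Phi(P[Q]).
\]
The left side is harmonic. The right side is continuous on $\Chat$ and equals $\Phi(Q)$ on $E$. By the maximum principle,
\[
 h-L\delta\le P[\Phi(Q)]\le P[\Phi(M)]+L\delta .
\]
Let $Q\to M$ in $L^1(\omega_\infty)$ and then $\varepsilon\downarrow0$ to obtain $h\le u$.

Suppose that $\widetilde D$ is another function as in Theorem \ref{thm:main} satisfying \eqref{eq:outer}. By (ii) and Morera's theorem, $\widetilde H=\widetilde D\widetilde D^*$ extends to a flat function on $\Omega$, with $\widetilde H\le H_0$ and $\log\det\widetilde H=u$. Inductively, $\widetilde H=T_{B_n}\widetilde H\le T_{B_n}H_{n-1}=H_n$. So $\widetilde H\le H$, and equality holds because the determinants agree. The factors $D$ and $\widetilde D$ both equal $H(\infty)^{1/2}$ at infinity, and hence they coincide.

Finally, if $M^{\pm1}$ are bounded, then \eqref{eq:outer} bounds $\|D\|$ from above and $|\det D|$ from below. Cramer's rule then bounds $D^{-1}$.
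\end{proof}

\begin{remark}
The function constructed in \cite{L} comes from an $\cH^2$ matrix with outer determinant on the universal cover. It therefore satisfies \eqref{eq:outer}, and is the same as ours.
\end{remark}

\section{The global parametrix}\label{sec:model}

\subsection{Moving the jump off the cuts}

Let $\Gamma=\R\setminus E$. Put $K=K_j$ on $\Sigma_j$ and $K=I_r$ on the two unbounded components of $\Gamma$. Replace $N$ by the function $\Psi$ equal to $N$ in $\C_+$ and to $NJ$ in $\C_-$. The jump conditions become
\begin{equation}\label{eq:jump}
 \Psi_+=\Psi_-\ \text{ on }E\setminus\mathcal E,\qquad
 \Psi_+=\Psi_-\sigma\ \text{ on }\Gamma,\qquad
 \sigma=\begin{pmatrix}0&-K^{-1}\\K&0\end{pmatrix}.
\end{equation}
The matrix $\sigma$ is unitary and $\sigma^2=-I$.

We recall the standard facts about the Cauchy transform $\cC\varphi(z)=\frac1{2\pi i}\int_\R\frac{\varphi(t)}{t-z}\,dt$ \cite{Garnett}. The functions $\cC\varphi$ with $\varphi\in L^2(\R)$ are exactly those that lie in the Hardy spaces of both half-planes. Their boundary values are $\frac12(S\varphi\pm\varphi)$, where the principal value operator $S$ is self-adjoint and unitary on $L^2(\R)$. We look for
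\begin{equation}\label{eq:ansatz}
 \Psi=I+\cC\varphi\ \text{ in }\C_+,\qquad \Psi=J+\cC\varphi\ \text{ in }\C_-,
\end{equation}
with $\varphi\in L^2(\R)^{2r\times2r}$. The first relation in \eqref{eq:jump} reads $\varphi=J-I$ on $E$. The second reads
\[
 (S\varphi)(I-\sigma)+\varphi(I+\sigma)=2(J\sigma-I)\qquad\text{on }\Gamma .
\]
Multiply on the right by $(I-\sigma)^{-1}=\frac12(I+\sigma)$. With $\psi=\varphi|_\Gamma$ we obtain the equivalent equation
\begin{equation}\label{eq:sie}
 (S_\Gamma+R)\psi=(J\sigma-I)(I+\sigma)-(S\chi_E)(J-I)\qquad\text{on }\Gamma .
\end{equation}
Here $S_\Gamma$ is the compression of $S$ to $L^2(\Gamma)^{2r\times2r}$, with the Hilbert--Schmidt norm on matrices, and $R\psi=\psi\sigma$. The right side is in $L^2$, since $J\sigma=I$ outside $[a_0,b_g]$.

\begin{lemma}\label{lem:inv}
The operator $S_\Gamma+R$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $\|S_\Gamma\psi\|=\|\psi\|$, and extend $\psi$ by zero. As $S$ is unitary, $S\psi=0$ on $E$. But $\cC\psi$ is holomorphic in the connected set $\C\setminus\overline\Gamma$ and equals $\frac12S\psi$ on the open cuts. Hence $\cC\psi=0$ and $\psi=0$. Since $R$ is an isometry, it follows that both $S_\Gamma\pm R$ are injective. From $R^2=-1$ we get
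\[
 (S_\Gamma+R)(S_\Gamma-R)=(S_\Gamma^2+1)+(RS_\Gamma-S_\Gamma R).
\]
The first term is invertible because $S_\Gamma$ is self-adjoint. The second is an integral operator with kernel
\[
 \frac{\sigma(x)-\sigma(t)}{\pi i\,(t-x)},\qquad x,t\in\Gamma .
\]
This kernel vanishes unless one of the two points lies in a gap and a whole cut separates it from the other. It is therefore square integrable, and the second term is compact. By the Fredholm alternative the product, being injective, is invertible. So $S_\Gamma+R$ is also surjective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

\begin{proof}
Any solution $N$ is $I+O(z^{-1})$ at infinity and $O(\dist(\operatorname{Re}z,\mathcal E)^{-1/4})$ on bounded sets. Thus $N-I$ lies in the Hardy spaces of both half-planes, and $\Psi$ has the form \eqref{eq:ansatz}. Lemma \ref{lem:inv} gives uniqueness.

For existence, solve \eqref{eq:sie} and define $\Psi$ and $N$ by \eqref{eq:ansatz}. Then \eqref{eq:jump} holds for the $L^2$ boundary values. The jump matrices are locally constant, so by Morera's theorem $\Psi$ continues analytically, from either side, across each component of $\R\setminus\mathcal E$. Hence $N$ is holomorphic off $[a_0,b_g]$ and satisfies (N1) and (N2) pointwise.

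The Cauchy--Schwarz inequality gives $\cC\varphi(z)=O(|\operatorname{Im}z|^{-1/2})$. Consequently the mean of $\|N-I\|$ over a circle of radius $\rho$ centred on $\R$ is $O(\rho^{-1/2})$. Letting $\rho\to\infty$, we see that the Laurent series of $N-I$ at infinity contains only negative powers. This is (N3).

Let $e\in\mathcal E$, and let $\sigma$ now denote its constant value on the adjacent component of $\Gamma$. Take a branch of $\log(z-e)$ cut along the half-line through that component, and put
\[
 \Lambda(z)=\exp\Bigl(\pm\frac{\sigma}{4i}\log(z-e)\Bigr),
\]
with the sign chosen so that $\Lambda_+=\Lambda_-e^{\pi\sigma/2}=\Lambda_-\sigma$ on the half-line. The matrix $\sigma/i$ is Hermitian with eigenvalues $\pm1$, so $\Lambda^{\pm1}=O(|z-e|^{-1/4})$. By \eqref{eq:jump}, $\Psi\Lambda^{-1}$ is holomorphic in a punctured neighbourhood of $e$. The mean of its norm over $|z-e|=\rho$ is $O(\rho^{-3/4})$ as $\rho\to0$, so its Laurent series contains no negative powers. Thus $\Psi\Lambda^{-1}$ is bounded near $e$, which gives (N4).
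\end{proof}

\begin{remark}
The jump matrices, $J$ and $\Lambda$ all have determinant $1$. So $\det N$ is entire, and $\det N\equiv1$ by \textup{(N3)}. It follows that $\Psi\Lambda^{-1}$ is invertible at $e$, and that $N^{-1}$ also satisfies \textup{(N4)}.
\end{remark}

\paragraph{Concluding remarks.}
The functions $D$ and $N$ obtained here are those of \cite{L}, by the two uniqueness statements. They can therefore be used without change in the steepest descent analysis of \cite[\S6]{L}, which we have not repeated.

\end{document}
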